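\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Ext}{Ext}

\title[Fibre systems for families of cycles]{Fibre systems for families of cycles and new cases of Stanley's $h$-vector conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oh proved that the $h$-vector of a matroid is a pure $O$-sequence whenever the fundamental circuits of some basis carry a fibre system. We strengthen this theorem in three ways. First, the fundamental circuits may be replaced by any family of as many cycles as the corank, provided that every $k$ of them have a union of nullity at least $k$. Second, a fibre that is too small in its top degree may borrow monomials from other strata. Third, for fundamental circuits, and for all such families in a representable matroid, the linear parts of the fibres can always be chosen compatibly. Hence the fibres exist automatically when each dead node has rank at most one, has corank two or is uniform. As applications we prove Stanley's conjecture for simple graphs of domination number at most two, for single-element coextensions of coned graphs and Dowling geometries, and for a class of radius-two graphs containing Oh's obstructed examples. We also answer the four questions at the end of Oh's paper.
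\end{abstract}

\maketitle

\section{Introduction}

A \emph{pure $O$-sequence} is the degree sequence of a finite order ideal of monomials whose maximal elements all have the same degree. The following conjecture on the $h$-vector $h(M)$ of the independence complex of a matroid $M$ dates from 1977 \cite{Stanley}.

\begin{conjecture}[Stanley]
For every matroid $M$, the sequence $h(M)$ is a pure $O$-sequence.
\end{conjecture}

The known cases include cographic matroids (Merino \cite{Merino}), cotransversal matroids (Oh \cite{OhCo}) and paving matroids (Merino, Noble, Ram\'irez-Ib\'a\~nez and Villarroel-Flores \cite{MNRV}). They also include corank two (De Loera, Kemper and Klee \cite{DLKK}), rank three (H\`a, Stokes and Zanello \cite{HSZ}) and rank four (Klee and Samper \cite{KS}). For graphic matroids, one line of work treats graphs with a small connected dominating set: a vertex \cite{Kook}, an edge \cite{Biconed}, or a path of length two \cite{Triconed}.

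Corry, Dochtermann, McClain, Perkinson and Yi \cite{CS} unified the cographic and coned cases through cycle systems and their coparking functions. Cycle systems exist only on regular matroids \cite{Regular}. Oh \cite{Oh} extended the method to the fundamental circuits of a basis of any matroid. Certain sets of these circuits, the \emph{dead strata}, determine minors called \emph{dead nodes}. A \emph{fibre system} assigns to each dead node a pure multicomplex with its $h$-vector, subject to a compatibility condition. The main theorem of that paper \cite[Theorem~1.2]{Oh} says that a fibre system yields Stanley's conjecture for $M$. Fibre systems are then constructed one class at a time, and a graph $G_4$ is given for which none exists with the breadth-first tree.

Our first result weakens the hypothesis of Oh's theorem in two ways. Let $M$ have corank $g$. Call a family of $g$ cycles \emph{complete} if the union of any $k$ of them has nullity at least $k$. In a \emph{fibre system with borrowing} (Definition~\ref{def:system}), top-degree monomials missing from a fibre are replaced by monomials that the coparking condition would otherwise exclude.

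\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:A}
If some complete family of cycles of $M$ carries a fibre system with borrowing, then $h(M)$ is a pure $O$-sequence.
\end{theorem}

Oh's theorem is the case of fundamental circuits with nothing borrowed. The decomposition into fibres and extension sets, and the burning argument for purity, follow \cite{Oh}. The counting identity needs a new proof, since the cycles no longer have private elements. We obtain it from a random subset of the ground set.

The second result removes the hypothesis under a condition that involves only the isomorphism types of the dead nodes.

\begin{theorem}[Theorem~\ref{thm:auto}]\label{thm:B}
Let $\CC$ be the family of fundamental circuits of a basis of any matroid, or any complete family in a representable matroid. If every dead node has rank at most one, has corank two or is uniform, then $\CC$ carries a fibre system.
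\end{theorem}

The existence results of \cite{Oh} for triconed graphs, corank two, rank at most four and uniform matroids are all special cases. The statement fails for a dead node of rank two and corank three (Example~\ref{ex:sharp}). The proof chooses the variables of all fibres at once by maximum-weight matchings. That step works for dead nodes of any rank, and we use it again in parts (a) and (c) below.

\begin{theorem}\label{thm:C}
Stanley's conjecture holds for the following matroids.
\begin{enumerate}[label=(\alph*)]
\item The graphic matroid of a simple graph dominated by two vertices, adjacent or not.
\item A matroid $M$ with a non-loop $e$ such that $M/e$ has a basis whose fundamental circuits have at most three elements.
\item The graphic matroid of a cyclic root (Section~\ref{sec:cyclic}). These graphs include $G_4$ and the whole obstructed family of \cite[Section~7]{Oh}.
\end{enumerate}
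\end{theorem}

Section~7 of \cite{Oh} poses four questions. The first asks for a relaxation that covers $G_4$, and borrowing provides one. The second asks whether the truncated $h$-polynomial is always a matroid $h$-vector, and it is not (Example~\ref{ex:trunc}). The third asks for a further class of unbounded rank in which every basis carries a fibre system, and paving matroids form one (Proposition~\ref{prop:paving}). The fourth asks about arbitrary families of cycles. Theorem~\ref{thm:A} extends the model to the complete ones, and completeness cannot be dropped (Example~\ref{ex:incomplete}). We do not settle Stanley's conjecture in general, nor for all graphs of radius two.

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:model}, \ref{sec:linear} and~\ref{sec:apps} prove Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} respectively. Section~\ref{sec:limits} contains the counterexamples and two questions.

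\section{Preliminaries}\label{sec:prelim}

\subsection{Matroids and $h$-vectors}

Our matroid terminology is that of \cite{Oxley}. Throughout, $M$ has ground set $E$, rank function $r$, nullity function $\nu(X)=|X|-r(X)$ and corank $g=\nu(E)$. A \emph{cycle} is a union of circuits. We regard $h(M)=\sum_kh_kt^k$ as a polynomial. Its degree is $r(M)$ minus the number of coloops.

A \emph{random set} $X\subseteq E$ contains each element independently with probability $t$. The definition of the $h$-vector can be written as
\begin{equation}\label{eq:rel}
\Pr(X\text{ is independent})=(1-t)^g\,h(M).
\end{equation}
In particular $h_1$ is $g$ minus the number of loops. If $M$ has no circuit of size at most $k$, then $h_k$ is the number of monomials of degree $k$ in $g$ variables.

A \emph{multicomplex} is a finite nonempty set of monomials closed under division. We identify monomials with exponent vectors, so that the variable $x_i$ is the unit vector $\ee_i$, and we write $|a|$ for the degree of $a$.

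\subsection{Unique unions and coparking functions}

Let $(C_i)_{i\in R}$ be a finite family of subsets of $E$. For $\sigma\subseteq R$ put $A_\sigma=\bigcup_{i\in\sigma}C_i$. The \emph{unique union} $U_\sigma$ consists of the elements that lie in exactly one $C_i$ with $i\in\sigma$. The other elements of $A_\sigma$ are \emph{shared} in $\sigma$. The \emph{baseline} $b_\sigma\in\N^\sigma$ is given by $b_\sigma(i)=|C_i\cap U_\sigma|$, so $|b_\sigma|=|U_\sigma|$. Vectors in $\N^\sigma$ are extended to $\N^R$ by zeros. For $i\in\tau\subseteq\sigma$ we have $C_i\cap U_\sigma\subseteq U_\tau$, and hence
\begin{equation}\label{eq:mono}
b_\tau(i)=b_\sigma(i)+|C_i\cap(U_\tau\setminus U_\sigma)|.
\end{equation}

The set $\tau$ can be \emph{fired} from $a\in\N^R$ if $a|_\tau\ge b_\tau$, and $a|_\tau-b_\tau$ is then the \emph{offset}. A \emph{coparking function} is a vector from which no nonempty set can be fired \cite{CS}. Part (a) of the next lemma is the form of Dhar's burning argument \cite{Dhar} used in \cite{Oh}. Part (b) uses the deletion--contraction recursion of \cite{CS,Oh}.

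\begin{lemma}\label{lem:sets}
Let $\PP$ be the set of coparking functions of a family of sets $(C_i)_{i\in R}$.
\begin{enumerate}[label=(\alph*)]
\item If $\PP$ is nonempty, it is a pure multicomplex of degree $|A_R|-|R|$.
\item The probability that a random set contains no $U_\rho$ with $\emptyset\ne\rho\subseteq R$ equals $(1-t)^{|R|}\sum_{c\in\PP}t^{|c|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $\PP$ is closed under division. Let $c\in\PP$. Every nonempty set has a member at which $c$ is below the baseline. Removing such members one at a time orders $R$ as $j_1,\dots,j_k$ with
\[
c_{j_s}\le c'_{j_s}:=|C_{j_s}\setminus A_{\{j_{s+1},\dots,j_k\}}|-1 .
\]
For any nonempty $\rho$, the vector $c'$ is below $b_\rho$ at the first member of $\rho$. So $c'\in\PP$, and $|c'|=|A_R|-|R|$.

(b) Both sides are $1$ if $R=\emptyset$, and both are $0$ if $R\ne\emptyset=U_R$. Otherwise take $e\in U_R\cap C_i$. Each side equals $1-t$ times its value for the family without $C_i$, plus $t$ times its value for the family with $C_i$ replaced by $C_i\setminus e$. For the probability, split according to whether $e$ is absent or present. For the sum, split according to whether $c_i=0$ or $c_i\ge1$. Induction completes the proof.
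\end{proof}

\section{Relaxed coparking functions of a family of cycles}\label{sec:model}

\subsection{Closed strata and dead nodes}

From now on $\CC=(C_i)_{i\in R}$ is a \emph{complete} family of cycles of $M$, meaning that
\[
|R|=g\qquad\text{and}\qquad \nu(A_\sigma)\ge|\sigma|\quad\text{for all }\sigma\subseteq R .
\]
Then $E\setminus A_R$ is the set of coloops, so $h(M)$ has degree $r(A_R)$. A family of $g$ cycles is complete whenever $U_\sigma\ne\emptyset$ for all nonempty $\sigma$, because adding a cycle with a new element raises the nullity. In particular the fundamental circuits of a basis $B_0$ form a complete family. We index them by $R=E\setminus B_0$, whose elements are called \emph{red}.

A \emph{stratum} is a subset $\sigma\subseteq R$, possibly empty. It is \emph{dead} if $U_\sigma$ is independent and \emph{live} otherwise. Its \emph{extension set} $\Ext(\sigma)\subseteq\N^{R\setminus\sigma}$ is the set of coparking functions of the family $(C_j\setminus A_\sigma)_{j\notin\sigma}$, and $E_\sigma(t)=\sum_{c\in\Ext(\sigma)}t^{|c|}$. In this family a set $\rho$ has unique union $U_\rho\setminus A_\sigma$ and baseline $b_{\sigma\cup\rho}|_\rho$.

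\begin{definition}
A stratum $\sigma$ is \emph{closed} if $U_\rho\not\subseteq A_\sigma$ for every nonempty $\rho\subseteq R\setminus\sigma$, or equivalently if $\Ext(\sigma)\ne\emptyset$. The \emph{dead node} of a closed dead stratum is $K_\sigma=(M|A_\sigma)/U_\sigma$.
\end{definition}

For fundamental circuits every stratum is closed. A dead node has no coloops, since $A_\sigma$ is a cycle. So $h(K_\sigma)$ has degree $r(K_\sigma)=r(A_\sigma)-|b_\sigma|$.

Since $U_{\sigma\cup\tau}\subseteq U_\sigma\cup U_\tau$, each $X\subseteq E$ has a largest stratum $\mu(X)$ whose unique union lies in $X$. For disjoint $\tau$ and $\rho$ we have $U_\rho\setminus A_\tau\subseteq U_{\tau\cup\rho}\subseteq U_\tau\cup(U_\rho\setminus A_\tau)$. Therefore $\mu(X)=\tau$ if and only if
\begin{equation}\label{eq:mu}
U_\tau\subseteq X\qquad\text{and}\qquad U_\rho\setminus A_\tau\not\subseteq X\ \text{ for all nonempty }\rho\subseteq R\setminus\tau .
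\end{equation}

\begin{lemma}\label{lem:mu}
Let $X\subseteq E$.
\begin{enumerate}[label=(\alph*)]
\item The stratum $\mu(X)$ is closed, and every circuit contained in $X$ lies in $A_{\mu(X)}$.
\item If $\sigma$ is closed and $X\subseteq A_\sigma$, then $\mu(X)\subseteq\sigma$.
\item If $\sigma$ is closed, then $\nu(A_\sigma)=|\sigma|$. So a dead node $K_\sigma$ has corank $|\sigma|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\tau=\mu(X)$. It is closed by \eqref{eq:mu}. Applying \eqref{eq:mu} repeatedly, we order $R\setminus\tau$ as $j_1,\dots,j_k$ and find elements $e_s\in C_{j_s}$ outside $X\cup A_\tau$ and outside all later $C_{j_u}$. The cycle $C_{j_s}$ avoids $e_1,\dots,e_{s-1}$. So deleting $e_1,\dots,e_k$ in turn lowers the nullity by one each time, and
\begin{equation}\label{eq:tight}
\nu(X\cup A_\tau)\le g-k=|\tau|\le\nu(A_\tau).
\end{equation}
Hence every element of $X\setminus A_\tau$ is a coloop of $M|(X\cup A_\tau)$.

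(b) For $\rho=\mu(X)\setminus\sigma$ we have $U_\rho\setminus A_\sigma\subseteq U_{\mu(X)}\subseteq A_\sigma$. So $U_\rho\subseteq A_\sigma$, which forces $\rho=\emptyset$.

(c) By (b) we have $\mu(A_\sigma)=\sigma$. Now apply \eqref{eq:tight} with $X=A_\sigma$.
\end{proof}

\subsection{The stratum identity}

For fundamental circuits the following identity is due to Oh.

\begin{theorem}\label{thm:identity}
For every complete family,
\[
h(M)=\sum_\sigma t^{|b_\sigma|}\,h(K_\sigma)\,E_\sigma(t),
\]
where the sum is over the closed dead strata.
\end{theorem}

\begin{proof}
Let $X$ be a random set. If $X$ is independent, then $\mu(X)$ is closed and dead. Fix a closed dead $\sigma$. By \eqref{eq:mu} and Lemma~\ref{lem:mu}(a), $X$ is independent with $\mu(X)=\sigma$ exactly when both of the following hold:
\begin{enumerate}
\item $X\cap A_\sigma$ is independent and contains $U_\sigma$;
\item $X$ contains no set $U_\rho\setminus A_\sigma$ with $\emptyset\ne\rho\subseteq R\setminus\sigma$.
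\end{enumerate}
The two events depend on disjoint sets of elements. The first has probability $t^{|b_\sigma|}(1-t)^{|\sigma|}h(K_\sigma)$, by \eqref{eq:rel} and Lemma~\ref{lem:mu}(c). The second has probability $(1-t)^{g-|\sigma|}E_\sigma(t)$, by Lemma~\ref{lem:sets}(b). Sum the products over $\sigma$ and divide by $(1-t)^g$.
\end{proof}

\subsection{Fibres, borrowing and the main theorem}

Suppose that a multicomplex $F(\sigma)\subseteq\N^\sigma$ is given at each closed dead stratum. Call $m\in\N^\sigma$ \emph{compatible} at $\sigma$ if every closed $\tau\subsetneq\sigma$ that can be fired from $b_\sigma+m$ is dead and has its offset in $F(\tau)$. Let $\PP^*(F)$ be the set of $a\in\N^R$ such that every closed $\tau$ that can be fired from $a$ is dead and has its offset in $F(\tau)$. Both conditions are preserved under division.

\begin{definition}\label{def:system}
A \emph{fibre system with borrowing} assigns to each closed dead stratum $\sigma$ two sets $F(\sigma),D(\sigma)\subseteq\N^\sigma$ such that:
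\begin{enumerate}[label=(\roman*)]
\item $F(\sigma)$ is a pure multicomplex of degree $r(K_\sigma)$ with degree sequence $h(K_\sigma)-|D(\sigma)|\,t^{r(K_\sigma)}$;
\item every $m\in F(\sigma)$ is compatible at $\sigma$;
\item every $u\in D(\sigma)$ has degree $r(A_\sigma)$ and is a minimal element of $\N^R\setminus\PP^*(F)$;
\item the sets $D(\sigma)$ are pairwise disjoint in $\N^R$.
\end{enumerate}
If every $D(\sigma)$ is empty, we call $F$ a \emph{fibre system}.
\end{definition}

For fundamental circuits, these fibre systems are those of \cite{Oh}.

\begin{theorem}\label{thm:main}
Let $(F,D)$ be a fibre system with borrowing on a complete family of cycles of $M$. Then
\[
\PP^*(F,D)=\PP^*(F)\cup\bigcup_\sigma D(\sigma)\times\Ext(\sigma)
\]
is a pure multicomplex with degree sequence $h(M)$.
\end{theorem}

\begin{proof}
Let $u\in\N^\sigma$ and $c\in\Ext(\sigma)$. If $\tau$ can be fired from $(u,c)$ and $\rho=\tau\setminus\sigma$, then $c|_\rho\ge b_\tau|_\rho\ge b_{\sigma\cup\rho}|_\rho$ by \eqref{eq:mono}, so $\rho=\emptyset$. Thus
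\begin{equation}\label{eq:inside}
\text{the same strata can be fired from $(u,c)$ as from $(u,0)$, and they all lie in $\sigma$.}
\end{equation}

By \eqref{eq:mono}, the strata that can be fired from a vector $a$ are closed under union. Let $\sigma$ be the largest. Then $a|_{R\setminus\sigma}\in\Ext(\sigma)$, since otherwise some larger stratum $\sigma\cup\rho$ could be fired. In particular $\sigma$ is closed. Together with \eqref{eq:inside} and (ii), this gives
\[
\PP^*(F)=\bigsqcup_\sigma\,(b_\sigma+F(\sigma))\times\Ext(\sigma),
\]
a disjoint union over the closed dead strata.

Now let $u\in D(\sigma)$ and $c\in\Ext(\sigma)$. By \eqref{eq:inside} and (iii), $(u,c)\notin\PP^*(F)$, while $(u',c')\in\PP^*(F)$ for every proper divisor $u'$ of $u$ and every divisor $c'$ of $c$. So $\PP^*(F,D)$ is closed under division.

Let $\tau$ be the largest stratum that can be fired from $(u,c)$. Then $u|_\tau\notin\PP^*(F)$, so $u=u|_\tau$ by minimality. Hence the vector $(u,c)$ determines $u$, and by (iv) it determines $\sigma$. The added blocks are therefore disjoint. By (i) and (iii), the two blocks belonging to $\sigma$ together have generating function $t^{|b_\sigma|}h(K_\sigma)E_\sigma(t)$. Theorem~\ref{thm:identity} shows that the degree sequence is $h(M)$.

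Finally, Lemmas~\ref{lem:sets}(a) and~\ref{lem:mu}(c) show that $\Ext(\sigma)$ is pure of degree
\[
|A_R\setminus A_\sigma|-(g-|\sigma|)=r(A_R)-r(A_\sigma).
\]
So each element of a block divides an element of the same block of degree $r(A_R)$.
\end{proof}

Circuits supply vectors that can be borrowed.

\begin{lemma}\label{lem:supply}
Let $\CC$ consist of fundamental circuits, and let $F$ be any choice of multicomplexes at the dead strata. If $U_\tau$ is a circuit, then $b_\tau$ is a minimal element of $\N^R\setminus\PP^*(F)$.
\end{lemma}

\begin{proof}
The stratum $\tau$ is live, so $b_\tau\notin\PP^*(F)$. Suppose that $\rho$ can be fired from a proper divisor of $b_\tau$. All baselines are positive, so $\rho\subsetneq\tau$. By \eqref{eq:mono} the offset is $0$ and $U_\rho\subseteq U_\tau$. The inclusion is proper, since $U_\rho$ misses the red elements of $\tau\setminus\rho$. So $\rho$ is dead.
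\end{proof}

\section{Fibres that always exist}\label{sec:linear}

In this section, either $\CC$ is the family of fundamental circuits of a basis, or $M$ is representable and $\CC$ is any complete family.

\subsection{Matching the loops of a dead node}

Each loop of $K_\sigma$ removes one variable from the fibre at $\sigma$. We decide which variables are removed by a single rule for all strata.

A \emph{marked circuit} is a pair $(Q,z)$ with $Q$ a circuit of $M$ and $z\in Q$. Form a bipartite graph by joining $(Q,z)$ to every $i\in\mu(Q)$. For fundamental circuits, Lemma~\ref{lem:mu}(a) gives $\mu(Q)=Q\cap R$. Put real weights on the edges of this graph, subject to the following rule.
\begin{itemize}
\item[(W)] If $z\in C_i$ for exactly one $i\in\mu(Q)$, then the edge to $i$ is strictly the heaviest at $(Q,z)$.
\end{itemize}
After an arbitrarily small perturbation, distinct sets of edges have distinct total weights. If a set $Z$ of marked circuits can be matched into $R$, let $Y(Z)\subseteq R$ be the image of its heaviest such matching. The next lemma is a standard property of the assignment problem; compare \cite{Shapley}.

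\begin{lemma}\label{lem:match}
If $Z$ can be matched and $Z'\subseteq Z$, then $Y(Z')\subseteq Y(Z)$.
\end{lemma}

\begin{proof}
Suppose that $i\in Y(Z')\setminus Y(Z)$. Follow the path from $i$ whose edges alternate between the two heaviest matchings. Each marked circuit on it lies in $Z'$, so it is covered by both matchings, and the path ends in $R$. Exchanging edges along the path gives new matchings of $Z$ and $Z'$ with the same combined weight. One of them is heavier than before, a contradiction.
\end{proof}

Let $\sigma$ be closed and dead. Each loop $z$ of $K_\sigma$ lies in a unique circuit $Q_z\subseteq U_\sigma\cup z$. Let $Z_\sigma$ be the set of these marked circuits $(Q_z,z)$.

\begin{lemma}\label{lem:hall}
The set $Z_\sigma$ can be matched, and $Y(Z_\sigma)\subseteq\sigma$.
\end{lemma}

\begin{proof}
We have $\mu(Q_z)\subseteq\sigma$ by Lemma~\ref{lem:mu}(b). To check Hall's condition, take $k$ loops and let $\tau$ be the union of their sets $\mu(Q_z)$. Each of the $k$ circuits has an element $z$ lying in none of the others.

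For fundamental circuits, the union of the $Q_z$ has nullity at least $k$ and lies in $A_\tau$. Hence $k\le\nu(A_\tau)=|\tau|$.

Suppose instead that $M$ is represented over a field, which we may take to be infinite. The stratum $\tau_0=\mu(\emptyset)$ is closed and lies in every closed stratum. Choose a basis $(w_i)_{i\in\tau_0}$ of the space of linear dependencies supported in $A_{\tau_0}$. For $j\notin\tau_0$, choose a dependency $w_j$ with support exactly $C_j$. The ordering in the proof of Lemma~\ref{lem:mu}(a), with $X=\emptyset$, shows that these $g$ vectors are linearly independent. By Lemma~\ref{lem:mu}(c), for each closed $\rho$ the $w_i$ with $i\in\rho$ span the dependencies supported in $A_\rho$. So the dependencies of the $k$ circuits $Q_z$ lie in the span of $(w_i)_{i\in\tau}$. They are linearly independent, and again $k\le|\tau|$.
\end{proof}

Put $L_\sigma=\sigma\setminus Y(Z_\sigma)$. Since $K_\sigma$ has corank $|\sigma|$, we have $|L_\sigma|=h_1(K_\sigma)$.

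\begin{proposition}[Linear parts]\label{prop:linear}
Let $\sigma$ be closed and dead. Suppose that for every closed dead $\tau\subsetneq\sigma$ the multicomplex $F(\tau)$ contains $\ee_j$ for all $j\in L_\tau$. Then $0$ and all $\ee_j$ with $j\in L_\sigma$ are compatible at $\sigma$.
\end{proposition}

\begin{proof}
Let $m$ be one of these vectors, and suppose that a closed $\tau\subsetneq\sigma$ can be fired from $b_\sigma+m$. By \eqref{eq:mono}, $U_\tau\setminus U_\sigma$ has at most one element.

If $U_\tau\subseteq U_\sigma$, then $\tau$ is dead, the offset is $m|_\tau$, and $Z_\tau\subseteq Z_\sigma$. Lemma~\ref{lem:match} gives $L_\sigma\cap\tau\subseteq L_\tau$, so the offset lies in $F(\tau)$.

If $U_\tau\setminus U_\sigma=\{z\}$, then $m=\ee_j$, where $j$ is the only index in $\tau$ with $z\in C_j$. The offset is $0$, so it remains to show that $\tau$ is dead. Suppose that $U_\tau$ contains a circuit $Q$. Then $z\in Q\subseteq U_\sigma\cup z$, so $(Q,z)\in Z_\sigma$. Lemma~\ref{lem:mu} gives $\mu(Q)\subseteq\tau$ and $z\in A_{\mu(Q)}$. Thus $j\in\mu(Q)$, and $Y(\{(Q,z)\})=\{j\}$ by (W). Lemma~\ref{lem:match} now gives $j\in Y(Z_\sigma)$, contrary to $j\in L_\sigma$.
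\end{proof}

\subsection{The existence theorem}

\begin{theorem}\label{thm:auto}
If every dead node has rank at most one, has corank two or is uniform, then $\CC$ carries a fibre system. Hence $h(M)$ is a pure $O$-sequence.
\end{theorem}

\begin{proof}
We construct the fibres in order of increasing $|\sigma|$, so that the variables of $F(\sigma)$ are those indexed by $L_\sigma$.

If $r(K_\sigma)\le1$, take $F(\sigma)=\{0\}\cup\{\ee_j:j\in L_\sigma\}$ and apply Proposition~\ref{prop:linear}.

If $K_\sigma$ has corank two, write $\sigma=\{i,j\}$. Stanley's conjecture holds in corank two \cite{DLKK}, so there is a pure multicomplex with degree sequence $h(K_\sigma)$. Name its variables by $L_\sigma$. To fire a singleton, an offset must have degree at least $|C_i\cap C_j|=r(K_\sigma)+2$. So every member of this multicomplex is compatible, as in \cite{Oh}.

If $K_\sigma$ is uniform of rank $k\ge2$, then $L_\sigma=\sigma$, and we take all $m\in\N^\sigma$ with $|m|\le k$. Suppose that a closed $\tau\subsetneq\sigma$ can be fired from $b_\sigma+m$ with offset $m'$. Then $|U_\tau\setminus U_\sigma|+|m'|\le k$. Adding at most $k$ elements of $A_\sigma$ to $U_\sigma$ leaves it independent. So $\tau$ is dead and $K_\tau$ has no circuit of size at most $|m'|$. By the remark after \eqref{eq:rel}, $F(\tau)$ contains every vector of $\N^\tau$ of degree $|m'|$.
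\end{proof}

\section{Applications}\label{sec:apps}

In this section $\CC$ is the family of fundamental circuits of a basis $B_0$. By Lemma~\ref{lem:mu}(c), a dead stratum satisfies
\begin{equation}\label{eq:rank}
r(K_\sigma)=|A_\sigma\setminus U_\sigma|-|\sigma| .
\end{equation}

\subsection{Coextensions and paving matroids}

\begin{proof}[Proof of Theorem~\ref{thm:C}(b)]
Let $B'$ be the given basis of $M/e$, and put $B_0=B'\cup e$. Each $C_i$ contains at most two elements of $B'$. So at most $|\sigma|$ elements of $B'$ are shared in $\sigma$, and the only other element that can be shared is $e$. By \eqref{eq:rank} every dead node has rank at most one, and Theorem~\ref{thm:auto} applies.
\end{proof}

Here $M/e$ may be a coned graph, or any restriction of a Dowling geometry that contains the joints. The coextension need not be representable. The matroids of the cones over the Shi, Catalan and Linial arrangements are examples, with $e$ the hyperplane at infinity.

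\begin{proposition}\label{prop:paving}
Every basis of a paving matroid carries a fibre system.
\end{proposition}

\begin{proof}
Minors of paving matroids are paving, and paving matroids satisfy Stanley's conjecture \cite{MNRV}. At each dead $\sigma$, choose any pure multicomplex in $\N^\sigma$ with degree sequence $h(K_\sigma)$. Let $m\in F(\sigma)$, and suppose that $\tau\subsetneq\sigma$ can be fired from $b_\sigma+m$ with offset $m'$. Since $b_\sigma$ is positive,
\[
|U_\tau|+|m'|\le|b_\sigma+m|-1\le r(M)-1 .
\]
Every set of this size is independent. So $\tau$ is dead and $K_\tau$ has no circuit of size at most $|m'|$, which gives $m'\in F(\tau)$.
\end{proof}

\subsection{Graphs with a small core}

Let $G$ be a simple graph. Suppose that the spanning tree $B_0$ consists of a subtree with $c$ edges, the \emph{core}, together with one \emph{leg} from each remaining vertex $v$ to a core vertex $\kappa(v)$. For a core vertex put $\kappa(v)=v$. We call $\kappa(v)$ the \emph{colour} of $v$. The fundamental circuit of a red edge $uv$ consists of that edge, the legs at its ends outside the core, and the core path from $\kappa(u)$ to $\kappa(v)$. The next lemma adapts the rank bound of \cite[Section~5]{Oh}.

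\begin{lemma}\label{lem:core}
A nonempty dead stratum has $r(K_\sigma)\le c-1$. Equality holds if and only if $\sigma$ is a path with no internal core vertex and every core edge is shared in $\sigma$.
\end{lemma}

\begin{proof}
The set $\sigma\subseteq U_\sigma$ is a forest. Cut it at the core vertices into trees in which core vertices occur only as leaves. The shared legs correspond to the non-leaf vertices of these trees. A tree with $m$ edges has at most $m-1$ non-leaf vertices, with equality exactly for a path. Now use \eqref{eq:rank}.
\end{proof}

Suppose that $c=3$, and let $\sigma$ be dead with $r(K_\sigma)=2$. Write it as a path $v_0\cdots v_m$, and identify the edge $e_i=v_{i-1}v_i$ with the index $i$. Put $P_j=\{1,\dots,j\}$ and $S_i=\{i,\dots,m\}$. The colours of the two ends of a path are its \emph{anchors}. The dead node $K_\sigma$ arises from the core by identifying the anchors of $\sigma$ to one vertex and joining that vertex to $\kappa(v_t)$ for each $0<t<m$.

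We shall always use the linear parts of Proposition~\ref{prop:linear}. They settle all dead nodes of rank at most one, so only the quadrics at rank-two nodes remain to be chosen.

\begin{lemma}\label{lem:quadric}
Let $i\le j$ lie in $L_\sigma$. To show that $x_ix_j$ is compatible at $\sigma$, it suffices to check the proper strata $\tau$ of the following two kinds.
\begin{enumerate}[label=(\Alph*)]
\item $\tau=P_j$ with $j<m$. Either $U_\tau$ has no core edge and the offset is $\ee_i$, or $U_\tau$ has exactly one core edge, which lies in $C_i$, and the offset is $0$. The same holds for $\tau=S_i$ with $i>1$, with the roles of $i$ and $j$ exchanged.
\item $\tau=\{i,\dots,j\}$ with $1<i\le j<m$, or $\tau=P_i\cup S_j$ with $i<j-1$. Here $U_\tau$ has no core edge and the offset is $0$.
\end{enumerate}
In each case, $\tau$ is dead if and only if the anchor pairs of its components and the core edges of $U_\tau$ together form a forest.
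\end{lemma}

\begin{proof}
A stratum that misses $i$ or $j$ is covered by Proposition~\ref{prop:linear}. So let $\tau\subsetneq\sigma$ contain both and be fired. Each end of a component of $\tau$ that is internal in $\sigma$ contributes its leg to $U_\tau\setminus U_\sigma$. Every core edge of $U_\tau$ also lies in that set. By \eqref{eq:mono}, these contributions sum to at most $\ee_i+\ee_j$. One such end gives (A), and two give (B). Finally, apart from its core edges, $U_\tau$ consists of internally disjoint paths joining the anchor pairs.
\end{proof}

\subsection{Graphs dominated by two vertices}

The following theorem gives Theorem~\ref{thm:C}(a).

\begin{theorem}
A simple graph dominated by two vertices has a spanning forest that carries a fibre system.
\end{theorem}

\begin{proof}
Let $p,q$ dominate $G$. If $G$ is disconnected, take the stars at $p$ and $q$. All fundamental circuits are then triangles, so \eqref{eq:rank} and Theorem~\ref{thm:auto} apply. If $p$ and $q$ are at distance at most two, use a shortest path as the core and apply Lemma~\ref{lem:core} and Theorem~\ref{thm:auto}.

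Otherwise the distance is three. Take a shortest path $p\,a\,b\,q$ as the core, and attach every other vertex to $p$ or $q$. No red edge meets $p$ or $q$. Below, a \emph{path} is a red path with no internal core vertex. Up to reversal and the symmetry $p\leftrightarrow q$, $a\leftrightarrow b$, a path with distinct anchors has one of four types. Read a path of type $(x,y)$ from the end of colour $x$, and say that $e_t$ \emph{leaves} $\kappa(v_{t-1})$ and \emph{enters} $\kappa(v_t)$. Let $n_p$ and $n_q$ count its internal vertices of each colour. Fix distinct positive numbers $\varepsilon(e)$, $e\in R$, with sum less than $1$.

The table defines a set $L^*$ of edges for each path. It also gives $h(K_\sigma)$ when the path is a dead stratum of rank two.
\begin{center}
\begin{tabular}{cll}
type & $L^*$ & $h(K_\sigma)$\\ \hline
$(p,q)$ & the edge from $p$ to $q$ with least $\varepsilon$ & $(1,1,1)$\\
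$(a,q)$ & the edges not leaving $q$ & $(1,n_p+1,n_p)$\\
$(a,p)$ & the edges not leaving $p$, except the first entering $p$ & $(1,n_q,n_q)$\\
$(a,b)$ & all edges except $e_2$ & $(1,n_p+n_q,n_pn_q)$
\end{tabular}
\end{center}
For a path with equal anchors put $L^*=\emptyset$. To verify the last column, discard the loops of $K_\sigma$. The first node is a triangle. The third is a triangle with one side replaced by $n_q$ parallel edges. The second and fourth are direct sums of two parallel classes, of sizes $2,n_p+1$ and $n_p+1,n_q+1$ respectively.

\emph{Step 1: the weights.} We choose the weights so that $L_\pi=L^*(\pi)$ for every dead path $\pi$ with no core edge in $U_\pi$. The loops of $K_\pi$ are the legs of the internal vertices whose colour is an anchor, together with the core edge joining the anchors if there is one.

The circuit of such a leg is a subpath closed by two legs. Give weight $1$ to its red edge at the marked leg. If that edge joins different colours, let $e$ be the next edge along the subpath that joins different colours, and give it weight $\varepsilon(e)$. For the circuit of the core edge, give weight $1$ to the edge excepted in the table. All other weights at these marked circuits are $0$. Rule (W) holds, and we weight the remaining marked circuits arbitrarily subject to (W).

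In the last three types the loops have distinct edges of weight $1$, and these edges form the complement of $L^*$. In type $(p,q)$, the edges joining different colours alternate between $k+1$ forward edges and $k$ backward edges. Each backward edge has weight $1$ for two loops, each edge within a colour has weight $1$ for one loop, and no forward edge has weight $1$. A heaviest matching uses all the non-forward edges at weight $1$. The remaining loop at a backward edge can take either neighbouring forward edge, according to which of the two loops is left over. Any $k$ of the forward edges can be taken in this way, so the one with least $\varepsilon$ remains unmatched.

\emph{Step 2: good quadrics.} Let $\sigma$ have rank two. For $i\le j$ in $L^*(\sigma)$, call $x_ix_j$ \emph{good} if $i\in L^*(P_j)$ and $j\in L^*(S_i)$. We show that good quadrics are compatible, using Lemma~\ref{lem:quadric}.

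Consider $\tau=P_j$ in case (A); the suffix is treated in the same way. Its anchors are distinct. If $U_\tau$ has no core edge, then $\tau$ is dead, and $\ee_i\in F(\tau)$ by Step~1. If $U_\tau$ has one core edge, then $\tau$ is live only if that edge joins the anchors. Up to symmetry the type is then $(a,p)$, and $e_i$ is the only edge of $\tau$ whose circuit contains $pa$. So $e_i$ is the first edge entering $p$, contrary to $i\in L^*(\tau)$.

In case (B), the interval $\{i,\dots,j\}$ has distinct anchors because $i\in L^*(P_j)$. The stratum $P_i\cup S_j$ does not occur in type $(p,q)$, where $i=j$. In the other types, $P_i$ has $a$ as exactly one of its anchors. The anchors of $S_j$ are distinct, since $j\in L^*(\sigma)$, and neither is $a$. So these strata are dead.

\emph{Step 3: the fibres.} We need $h_2(K_\sigma)$ good quadrics that together involve every variable of $L^*(\sigma)$. When $S_i$ has anchors $p$ and $q$, write $L^*(S_i)=\{k(i)\}$. Note that $k(k(i))=k(i)$.

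In type $(p,q)$, take the square of the only variable.

In type $(a,q)$, take $x_ix_{k(i)}$ for each of the $n_p$ edges $e_i$ leaving $p$. At least one of these is a square $x_k^2$. Replace one such square by $x_1x_k$, which is also good.

In type $(a,p)$ with $\kappa(v_1)=p$, the set $L^*(\sigma)$ consists of the $n_q$ edges leaving $q$, and we take $x_ix_{k(i)}$ for each of them. If $\kappa(v_1)=q$, then $1\in L^*(P_j)$ for every $j$, and we take $x_1x_j$ for all $j\in L^*(\sigma)$.

In type $(a,b)$ we have $n_p,n_q\ge1$, so $m\ge3$ and $1,m\in L^*(\sigma)$. A quadric $x_ix_j$ can fail to be good in only three ways:
\begin{itemize}
\item $\kappa(v_{i-1})=\kappa(v_j)$;
\item $e_i$ is the first edge entering $p$, and $\kappa(v_j)=p$;
\item $e_j$ is the last edge leaving $q$, and $\kappa(v_{i-1})=q$.
\end{itemize}
So the number of good quadrics is at least
\[
\binom{n_p+n_q+1}{2}-\binom{n_p}{2}-\binom{n_q}{2}-n_p-n_q=n_pn_q .
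\]
The quadric $x_1x_m$ is good. For any other $t\in L^*(\sigma)$, the quadric $x_1x_t$ is good unless $\kappa(v_1)=\kappa(v_t)=p$, and $x_tx_m$ is good unless $\kappa(v_{t-1})=\kappa(v_{m-1})=q$. If both fail, then $x_t^2$ is good. Hence $n_p+n_q-1\le n_pn_q$ good quadrics suffice to involve every variable. Add further good quadrics until there are $n_pn_q$.
\end{proof}

\subsection{Cyclic roots}\label{sec:cyclic}

A \emph{cyclic root} is a graph whose core is a claw with leaves $0,1,2\in\mathbb Z/3$ and whose legs all end at these leaves. We require that its red edges avoid the core and form vertex-disjoint directed paths and cycles, along which the colour increases by one at each step.

A red hexagon gives the Petersen graph. A red path with $3k+1$ edges gives the graph with colour word $(123)^k12$ of \cite[Section~7]{Oh}. Its tree carries no fibre system for $k\ge2$, and $k=2$ is $G_4$. The following theorem gives Theorem~\ref{thm:C}(c).

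\begin{theorem}
Every cyclic root carries a fibre system with borrowing.
\end{theorem}

\begin{proof}
A red path with one or two edges has two core edges in its unique union, and a longer one shares all three core edges. By Lemma~\ref{lem:core}, the dead strata of rank two are the paths with $m=3k+1$ or $m=3k+2$ edges, where $k\ge1$. Normalise the colours so that $\kappa(v_t)\equiv t\pmod 3$. Apart from loops, $K_\sigma$ is a triangle with parallel classes of sizes $2,1,n$, where $n$ counts the vertices of $\sigma$ whose colour is not an anchor. So $h(K_\sigma)=(1,n+1,2n)$, with $n=k$ or $n=k+1$ respectively.

\emph{Linear parts.} For a red path closed by two legs, one of them marked, give weight $2$ to the red edge at the marked leg. If the marked leg is at the head of the path, give weight $1$ to the preceding edge. All other weights at these marked circuits are $0$, and the remaining weights are arbitrary subject to (W).

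Put $J=\{1,4,\dots,3k+1\}$. For $m=3k+1$, the loops of $K_\sigma$ have distinct edges of weight $2$, and $L_\sigma=J$. For $m=3k+2$, the loops are the legs at $v_{t-1}$ and $v_t$ for $t=3,6,\dots,3k$. Such a pair contributes weight at most $3$, with equality only when its two members are matched to $e_t$ and $e_{t-1}$ respectively. So $L_\sigma=J\cup\{m\}$.

\emph{Fibres.} Let $F(\sigma)$ be generated by the squares $x_i^2$ for $i\in J$, together with the products $x_ix_m$ for $i\in J$ when $m=3k+2$. We check compatibility by Lemma~\ref{lem:quadric}.

In case (A), $\tau$ is $P_i$ or $S_i$ with $i\in J$. Its length is not divisible by three, and it exceeds two because $U_\tau$ has at most one core edge. So $\tau$ is dead of rank two. The offset is the variable of its first or last edge, and both of these lie in $L_\tau$. In case (B), a singleton is excluded because its unique union contains core edges. The only other stratum is $P_i\cup S_m$. Its anchor pairs are $\{0,1\}$ and $\{1,2\}$, so it is dead.

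For $m=3k+2$ the degree sequence of $F(\sigma)$ is $h(K_\sigma)$. For $m=3k+1$ it is $(1,k+1,k+1)$, which falls short by $k-1$ in the top degree.

\emph{Borrowing.} For $m=3k+1$ and $1\le s\le k-1$, put $\tau_s=\sigma\setminus\{e_{3s},e_{3k-1}\}$. Its three components have anchor pairs $\{0,2\}$, $\{0,1\}$ and $\{2,1\}$. The first and last components together use every core edge at least twice. So $U_{\tau_s}$ consists of three red paths and six legs. It is a circuit of length $m+4$, which equals $r(A_\sigma)$.

Put $D(\sigma)=\{b_{\tau_s}:1\le s\le k-1\}$, and borrow nothing at the other strata. Lemma~\ref{lem:supply} gives condition (iii) of Definition~\ref{def:system}. For (iv), note that $\tau_s$ has the same vertex set as $\sigma$. This set has $3k+2$ elements, so it is not the vertex set of a red cycle, and it therefore determines $\sigma$.
\end{proof}

For $G_4$, exactly one monomial is borrowed, namely $x_1^2x_2^2x_4^3x_6^2x_7^2$.

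\section{Limitations and further directions}\label{sec:limits}

The first example shows that in Theorem~\ref{thm:auto} neither rank one nor corank two can be raised.

\begin{example}\label{ex:sharp}
In $\mathbb F_2^5$, take the standard basis $f_1,\dots,f_5$ and the three red vectors $\sum_{j\ne i}f_j$ for $i=1,2,3$. The only nonempty dead stratum is $R$. It has $b_R=(1,1,1)$ and $K_R\cong U_{1,3}\oplus U_{1,2}$, so $h(K_R)=(1,3,2)$. Each pair is live with baseline $(2,2)$. So no product $x_ix_j$ with $i\ne j$ is compatible, and two squares cannot involve three variables. There is no fibre system.
\end{example}

\begin{example}\label{ex:incomplete}
Let $M$ be the direct sum of two triangles $C$ and $C'$, and take the incomplete family $C_1=C_2=C$. The singletons are live. The pair is dead with node $M|C$, and $\{1,x_1,x_1^2\}$ satisfies the conditions for a fibre there. But $\PP^*(F)$ has three elements, while $M$ has nine bases.
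\end{example}

\begin{example}\label{ex:trunc}
The truncated $h$-polynomial of \cite{Oh} is the degree sequence of $\PP^*(F)$ when $F(\sigma)=\{0\}$ at every dead stratum. For any basis of $U_{4,6}$, this set consists of $x_1x_2$ and the powers $x_i^k$ with $k\le4$. Its degree sequence $(1,2,3,2,2)$ is not log-concave. Every matroid $h$-vector is log-concave \cite{BST}, so this sequence is not one.
\end{example}

Theorem~\ref{thm:A} has a formal converse. Let $g\ge2$, and take every $C_i$ to be the set of all non-coloops. Then $R$ is the only closed stratum, and a fibre system is just a pure multicomplex with degree sequence $h(M)$. The remaining difficulty is thus to find families whose dead nodes are small enough to handle.

We leave two questions open. Does Theorem~\ref{thm:auto} hold for every complete family in a non-representable matroid? Representability is used only in Lemma~\ref{lem:hall}. Does every graph with a connected dominating set of four vertices have a complete family of circuits that carries a fibre system with borrowing?

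\end{document}
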